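\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title[The HRT conjecture for every (1,3) configuration]{A short proof of the HRT conjecture for every (1,3) configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short elementary proof that the time-frequency translates of a nonzero
$f\in L^2(\R)$ along any $(1,3)$ configuration are linearly independent. This
contains Liu's theorem on almost every such configuration and removes its
Diophantine hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Write $e(x)=e^{2\pi i x}$. The time-frequency translate of $f:\R\to\C$ by a point
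$(a,b)\in\R^2$ is
\[
  M_bT_af(x)=e(bx)f(x-a),
\]
and a set $\Lambda\subset\R^2$ generates the Gabor system
\[
  \mathcal G(f,\Lambda)=\{M_bT_af:(a,b)\in\Lambda\}.
\]
Heil, Ramanathan and Topiwala \cite{HRT96} proposed the following statement.

\medskip
{\bf The HRT Conjecture:} If $\Lambda\subset\R^2$ is finite and
$f\in L^2(\R)\setminus\{0\}$, then $\mathcal G(f,\Lambda)$ is linearly independent.
\medskip

In this generality it is false \cite{FPVV}, even for four points
\cite{Ous1,DDSWY}, so the question is now for which $\Lambda$ it holds. A set that
consists of $n$ points on one line and $m$ points on a different, parallel line is
called an $(n,m)$ configuration. The conjecture is known to hold, for all nonzero
$f\in L^2(\R)$, in the following cases among others.
\begin{itemize}
\item $\Lambda$ is collinear or has at most three points \cite{HRT96}.
\item $\Lambda$ lies in a translate of a lattice \cite{Lin99}.
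\item $\Lambda$ is a $(2,2)$ configuration \cite{Dem10,DZ12} or, more generally, an
$(n,2)$ configuration whose $n$ points are commensurably spaced \cite{GO}.
\item $\Lambda=\{0,u,v,au+bv\}$, where $|\det(u,v)|=1$ and $1,a,b$ span a
two-dimensional space over $\mathbb Q$ \cite{Ous2}.
\end{itemize}

Our subject is $(1,3)$ configurations. Let $\|x\|$ be the distance from $x$ to $\Z$.
Improving on Demeter \cite{Dem10}, Liu \cite{Liu} obtained the following result.

\begin{theorem}[Liu]\label{known}
The HRT conjecture is true for $\Lambda=\{(0,0),(\alpha,0),(\beta,0),(0,1)\}$ in each
of two cases:
\begin{itemize}
\item[(a)] $\displaystyle\liminf_{n\to\infty}\, n\ln n\,
\min\{\|n\beta/\alpha\|,\|n\alpha/\beta\|\}<\infty$;
\item[(b)] $\alpha$ or $\beta$ is rational.
\end{itemize}
\end{theorem}

Case (b) is due to Demeter, who also proved (a) with $n^\gamma$, $\gamma>1$, in place
of $n\ln n$. Condition (a) holds for almost every $\alpha/\beta$, but it fails, for
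instance, for all quadratic irrationals. The case of an arbitrary $(1,3)$
configuration is listed as open in \cite{Oko19}, and we know of no later solution.

We prove Theorem \ref{known} by a much shorter argument, which needs neither
hypothesis.

\begin{theorem}\label{main}
For any two distinct nonzero real numbers $\alpha,\beta$, the HRT conjecture is true for
\[
  \Lambda=\{(0,0),(\alpha,0),(\beta,0),(0,1)\}.
\]
\end{theorem}

\begin{remark}
The proof uses no earlier case of the conjecture. In particular, it covers rational
$\alpha/\beta$ without Linnell's theorem \cite{Lin99}, and it covers (b) without a
separate argument.
\end{remark}

The usual change of coordinates then gives the general case.

\begin{theorem}\label{all}
The HRT conjecture is true for every $(1,3)$ configuration.
\end{theorem}

\begin{proof}
If $\Phi$ is an affine map of $\R^2$ with determinant one, then the conjecture holds
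for $\Lambda$ if and only if it holds for $\Phi(\Lambda)$ \cite[Section 2]{HRT96}. Let
$z$ be one of the three collinear points, and let $z+v$ be the point off their line.
Choose $u$ parallel to that line with $\det(u,v)=1$. The map $z+au+bv\mapsto(a,b)$
takes $\Lambda$ to a configuration of the form in Theorem \ref{main}.
\end{proof}

\section{The framework of the proof of Theorem \ref{main}}\label{frame}

The reduction in this section is the one used in \cite{Dem10,Liu}. Suppose that
Theorem \ref{main} fails, so that
\[
  cM_1f=C_0f+C_1T_\alpha f+C_2T_\beta f
\]
for a nonzero $f\in L^2(\R)$ and constants $c,C_0,C_1,C_2$ that are not all zero. The
inverse Fourier transform $F$ of $f$ satisfies
\begin{equation}\label{rec}
  cF(x+1)=P(x)F(x)\ \text{ a.e.},\qquad P(x)=C_0+C_1e(\alpha x)+C_2e(\beta x).
\end{equation}
Since $F\neq0$, the $C_j$ cannot all vanish. Hence $P$ has at most countably many
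zeros, which in turn forces $c\ne0$. We normalize $c=1$ and put
\[
  g=\ln|P|.
\]

For almost every $x\in[0,1)$, the recurrence \eqref{rec} holds and $P\neq0$ at every
point of $x+\Z$. On such an orbit $F$ vanishes everywhere or nowhere, and the second
alternative occurs for a set of $x$ of positive measure. Moreover,
$\sum_{n\in\Z}|F(x+n)|^2<\infty$ for almost every $x$. By Egorov's theorem, there are
$d>0$ and a set $S\subset[0,1)$ of such points, of Lebesgue measure $|S|>0$, with
\[
  |F|\ge d\ \text{ on }S,\qquad
  \varepsilon_N:=\sup_{x\in S}\max_{\pm}|F(x\pm N)|\to0\quad\text{as }N\to\infty.
\]
Let $x,y\in S$ and let $N$ be a positive integer. Iterating \eqref{rec} from $x$ to
$x+N$ and from $y-N$ to $y$, we get
\begin{equation}\label{orbits}
  \sum_{n=0}^{N-1}\bigl(g(y-N+n)-g(x+n)\bigr)
  =\ln\frac{|F(x)F(y)|}{|F(x+N)F(y-N)|}\ge 2\ln\frac{d}{\varepsilon_N}.
\end{equation}

Demeter's idea is to contradict \eqref{orbits} by taking $x-(y-N)$ to be an almost
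period of $P$. The obstacle is that $|P|$ can be arbitrarily small. Both
\cite{Dem10} and \cite{Liu} deal with it by bounding $\sum_{n<N}|P(x+n)|^{-1}$ outside
an exceptional set, using a local analysis of the zeros of $C_0+C_1e(s)+C_2e(t)$ and
the spacing of the multiples of $\alpha/\beta$. Liu's bound is of order $N\ln N$, and
this logarithm is the source of condition (a).

Our change is to integrate \eqref{orbits} in $x$. The sum with step $1$ becomes an
integral over $[0,N]$, which we are free to regroup into sums with step $1/|\beta|$.
Along such a sum $e(\beta x)$ is constant, so $P$ moves on a fixed circle by a rotation.
The sum is then bounded by the total variation of $\ln|z|$ on that circle, which is
explicit and integrable in $x$.

Section \ref{prelim} contains two lemmas on total variation. In Section \ref{proof}
we combine them and finish the proof.

\section{Preliminaries}\label{prelim}

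For $\phi:\R/\Z\to\R$, let $\Var\phi$ be the total variation of $\phi$ around the
circle. The first lemma is the classical disjoint-arcs argument of Denjoy \cite{Den},
a close relative of the Denjoy--Koksma inequality \cite{Her}. The latter has been
applied to the HRT problem, on zero-free fibres of a Zak transform, by Oussa
\cite{Ous2}. Bounded variation is also used to exclude eigenfunctions of
quasiperiodic operators in \cite{JK}.

\begin{lemma}\label{denjoy}
For every $\theta\in\R$ there are infinitely many positive integers $q$ such that
\[
  \sum_{j=0}^{q-1}\bigl|\phi(t+j\theta+q\theta)-\phi(t+j\theta)\bigr|\le\Var\phi
\]
for all $\phi:\R/\Z\to\R$ and all $t\in\R$.
\end{lemma}

\begin{proof}
If $\theta$ is rational, take any multiple of its denominator. Otherwise the numbers
$\|j\theta\|$, $j\ge1$, are positive and have infimum zero, so infinitely many $q$
satisfy
\[
  \|q\theta\|<\|j\theta\|\qquad(1\le j<q).
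\]
For such a $q$, consider the shorter arcs joining $t+j\theta$ to $t+j\theta+q\theta$,
for $0\le j<q$. Each has length $\|q\theta\|$, and any two differ by a rotation
through a distance greater than $\|q\theta\|$. They are therefore disjoint, and the
inequality follows.
\end{proof}

\begin{lemma}\label{var}
Suppose that $C_0C_1C_2\neq0$, and put $T=1/|\beta|$ and
\[
  \phi_x(t)=\ln|C_0+C_1e(t)+C_2e(\beta x)|.
\]
Then $\phi_x$ is finite-valued for almost every $x$, and
$\int_0^T\Var\phi_x\,dx<\infty$.
\end{lemma}

\begin{proof}
Let $r=|C_0+C_2e(\beta x)|$ and $\rho=|C_1|$. Since $C_0C_2\ne0$, the function
$x\mapsto r^2-\rho^2$ is a nonconstant trigonometric polynomial. It has finitely many
zeros in $[0,T]$, each of finite order, so $\ln|r^2-\rho^2|$ is integrable on $[0,T]$.

Fix $x$ with $r\ne\rho$. As $t$ goes once around the circle, $e^{\phi_x(t)}$ rises
monotonically from $|r-\rho|$ to $r+\rho$ and falls monotonically back. Hence
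\[
  \Var\phi_x=2\ln\frac{r+\rho}{|r-\rho|}=4\ln(r+\rho)-2\ln|r^2-\rho^2|.
\]
The first term on the right is bounded and the second is integrable.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $P$ and $g=\ln|P|$ be as in Section \ref{frame}.

\begin{theorem}\label{key}
There are a constant $K$ and arbitrarily large $\tau>0$ such that
\[
  \int_a^{a+\tau}|g(x+\tau)-g(x)|\,dx\le K\qquad\text{for every }a\in\R.
\]
\end{theorem}

\begin{proof}
If some $C_j$ is zero, then $|P|$ is periodic, and we take $\tau$ to be a multiple of a
period. Otherwise let $T$ and $\phi_x$ be as in Lemma \ref{var}, and put
$\theta=\alpha T$. Since $e(\beta x)$ has period $T$,
\[
  g(x+jT)=\phi_x(\alpha x+j\theta)\qquad(j\in\Z).
\]
Take $q$ as in Lemma \ref{denjoy}, let $\tau=qT$, and cut $[a,a+\tau]$ into $q$
intervals of length $T$. This gives
\begin{align*}
  \int_a^{a+\tau}|g(x+\tau)-g(x)|\,dx
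  &=\int_a^{a+T}\sum_{j=0}^{q-1}
    \bigl|\phi_x(\alpha x+j\theta+q\theta)-\phi_x(\alpha x+j\theta)\bigr|\,dx\\
  &\le\int_a^{a+T}\Var\phi_x\,dx .
\end{align*}
The last integral does not depend on $q$ or, by periodicity, on $a$. It is finite by
Lemma \ref{var}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that the theorem fails, and take $S$, $d$ and $\varepsilon_N$ from Section
\ref{frame}. Translation is continuous in $L^1(\R)$, so there is a positive integer $M$
such that
\[
  |S\cap(S-s)|\ge|S|/2\qquad\text{whenever }|s|\le1/M.
\]
Let $\tau\geq 2$ be as in Theorem \ref{key}. By the pigeonhole principle, there are
integers $m$ and $N$ with $1\le m\le M$ such that $s=N-m\tau$ satisfies $|s|\le1/M$.
In particular, $\tau-1\le N\le(M+1)\tau$.

For $x\in S\cap(S-s)$, apply \eqref{orbits} with $y=x+s$. Since $y-N=x-m\tau$, we obtain
\[
  2\ln\frac d{\varepsilon_N}\le\sum_{n=0}^{N-1}|g(x+n-m\tau)-g(x+n)|.
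\]
Integrate this over $S\cap(S-s)\subset[0,1)$. When $\tau$ is so large that
$\varepsilon_N<d$, the result is
\begin{align*}
  |S|\ln\frac d{\varepsilon_N}
  &\le\int_0^N|g(x-m\tau)-g(x)|\,dx\\
  &\le\sum_{l=1}^m\int_{-l\tau}^{N-l\tau}|g(x+\tau)-g(x)|\,dx\le M(M+1)K.
\end{align*}
In the last step we covered each range of integration by $M+1$ intervals of length
$\tau$ and used Theorem \ref{key}. Now let $\tau\to\infty$. Then $N\to\infty$ and
$\varepsilon_N\to0$, while $S$, $d$, $M$ and $K$ stay fixed. This is a contradiction.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{DDSWY}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang.
\newblock The minimum cardinality of a dependent finite Gabor system is four.
\newblock arXiv:2608.08190, 2026.

\bibitem{Dem10}
C.~Demeter.
\newblock Linear independence of time frequency translates for special configurations.
\newblock {\em Math. Res. Lett.}, 17(4):761--779, 2010.

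\bibitem{DZ12}
C.~Demeter and A.~Zaharescu.
\newblock Proof of the HRT conjecture for $(2,2)$ configurations.
\newblock {\em J. Math. Anal. Appl.}, 388(1):151--159, 2012.

\bibitem{Den}
A.~Denjoy.
\newblock Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la
surface du tore.
\newblock {\em J. Math. Pures Appl.} (9), 11:333--375, 1932.

\bibitem{FPVV}
M.~Faulhuber, P.~Petersen, J.~T. van Velthoven, and F.~Voigtlaender.
\newblock Linear dependence of time-frequency shifts of a Schwartz function.
\newblock arXiv:2608.05044, 2026.

\bibitem{GO}
S.~Guan and K.~A. Okoudjou.
\newblock The HRT conjecture for symmetric configurations and real-valued functions.
\newblock arXiv:2607.26878, 2026.

\bibitem{HRT96}
C.~Heil, J.~Ramanathan, and P.~Topiwala.
\newblock Linear independence of time-frequency translates.
\newblock {\em Proc. Amer. Math. Soc.}, 124(9):2787--2795, 1996.

\bibitem{Her}
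M.~R. Herman.
\newblock Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des
rotations.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 49:5--233, 1979.

\bibitem{JK}
S.~Jitomirskaya and I.~Kachkovskiy.
\newblock Sharp arithmetic delocalization for quasiperiodic operators with potentials
of semi-bounded variation.
\newblock arXiv:2408.16935, 2024.

\bibitem{Lin99}
P.~A. Linnell.
\newblock von Neumann algebras and linear independence of translates.
\newblock {\em Proc. Amer. Math. Soc.}, 127(11):3269--3277, 1999.

\bibitem{Liu}
W.~Liu.
\newblock Proof of the HRT conjecture for almost every $(1,3)$ configuration.
\newblock {\em J. Fourier Anal. Appl.}, 25(4):1350--1360, 2019. arXiv:1609.08230.

\bibitem{Oko19}
K.~A. Okoudjou.
\newblock An invitation to Gabor analysis.
\newblock arXiv:1812.08647, 2018.

\bibitem{Ous1}
V.~Oussa.
\newblock An intrinsically subcritical four-point counterexample.
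\newblock arXiv:2608.07604, 2026.

\bibitem{Ous2}
V.~Oussa.
\newblock The critical mixed-arithmetic four-point HRT theorem.
\newblock arXiv:2609.27970, 2026.

\end{thebibliography}

\end{document}
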